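\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ex}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bM}{\mathbf M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[Exponential sums and large primes]{The sharp error in the large prime approximation to exponential sums with multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $1$-bounded multiplicative function. Granville and Lamzouri showed that, on certain minor arcs and for $M\le x^{o(1)}$, the sum $\sum_{n\le x}f(n)e(n\alpha)$ is well approximated by its terms with a prime factor above $x/M$. We prove that the largest possible error has exact order
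$\frac{x}{\sqrt M\log x}+\frac{x}{\sqrt R}$, where $R=\min_q\max\{q,x\|q\alpha\|\}\le\sqrt x$,
for every real $\alpha$ and all $M\le x^{11/30-\ep}$. If $R\le x^{3/7-\ep}$, this holds in the whole range $M\le\sqrt x$. We deduce an inverse theorem in which the size of the correlation is optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $f$ is a multiplicative function with values in the closed unit disc $\mathbb U$, $x$ is large, $\alpha$ is real and $e(t)=\exp(2\pi it)$. Let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1)=1$. For $1\le M\le\sqrt x$ we have
\begin{equation}\label{split}
\sum_{n\le x}f(n)e(n\alpha)=\sum_{m\le M}f(m)\sum_{x/M<p\le x/m}f(p)e(mp\alpha)+E_f(M),
\end{equation}
where
\[
E_f(M):=\sum_{n\le x,\ P^+(n)\le x/M}f(n)e(n\alpha).
\]
We ask how large $E_f(M)$ can be. The answer depends on $\alpha$ through
\[
R:=\min_{q\ge1}\max\{q,\,x\|q\alpha\|\},
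\]
where $\|\cdot\|$ is the distance to the nearest integer. Dirichlet's theorem gives $R\le\sqrt x$. In the other direction,
\begin{equation}\label{Rlow}
R\ge\tfrac12\min\{r,x/r\}\quad\text{if } |\alpha-b/r|\le 1/r^2 \text{ and } (b,r)=1,
\end{equation}
because then $\|q\alpha\|\ge 1/2r$ for all $q\le r/2$.

\subsection{A motivating conjecture}
The primes near $x/M$ can be made to contribute $x/(\sqrt M\log x)$, and a function $\chi(n)n^{it}$ can contribute $x/\sqrt R$. It is natural to conjecture that nothing larger occurs, so that
\begin{equation}\label{conj}
E_f(M)\ll\frac{x}{\sqrt M\log x}+\frac{x}{\sqrt R}
\end{equation}
for all $f$, all $\alpha$ and all $1\le M\le\sqrt x$.

\subsection{Known bounds}
The case $M=1$ concerns the full sum. Montgomery and Vaughan \cite{MV} proved it with an extra factor $(\log 2R)^{3/2}$ in the second term. After work of Bachman \cite{Ba} and of La Bret\`eche and Granville \cite{BG}, this factor was removed by Robles \cite{Ro2}. Independently, Gou \cite{Gou} obtained the conjectured bound, with a sharp constant, for $\alpha$ very close to a rational.

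For larger $M$, Granville and Lamzouri \cite[Theorem 1.1]{GL} assumed that $|\alpha-b/r|\le 1/(rx)$ with $(b,r)=1$. For $(\log x)^{2+\ep}\le r\le x^{1-\ep}$ they proved that $E_f(M)\ll x/(\sqrt M\log x)$ when
\[
M\ll\min\big\{r^{1-\ep/4}/(\log x)^2,\ \exp\big((\tfrac12-\ep)\sqrt{\log x\log\log x}\big)\big\}.
\]
For $x^{1-\ep}\le r\le x/(\log x)^{3+\ep}$ they obtained the same bound times $\sqrt{\log M}$, in a range where $M\le x^{o(1)}$ and $M\ll\sqrt{x/r}/\log x$. These arcs have total measure $O((\log x)^{-3})$. Power savings in the special case $f=1$ can be found in \cite{DS}.

\subsection{Exponential sums at an arbitrary frequency}
Our main result proves \eqref{conj} for every $\alpha$, with $M$ as large as a power of $x$.

\begin{theorem}\label{main}
Fix $\ep\in(0,\frac1{100})$, and let $\alpha\in\mathbb R$ and $1\le M\le\sqrt x$. If
\[
M\le x^{11/30-\ep}\qquad\text{or}\qquad R\le x^{3/7-\ep},
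\]
then for all multiplicative $f:\mathbb N\to\mathbb U$ we have
\[
\sum_{n\le x}f(n)e(n\alpha)=\sum_{m\le M}f(m)\sum_{x/M<p\le x/m}f(p)e(mp\alpha)+O_\ep\Big(\frac{x}{\sqrt M\log x}+\frac{x}{\sqrt R}\Big).
\]
In the remaining range this holds with an additional error $O_\ep(x^{49/60+\ep})$.
\end{theorem}

By \eqref{Rlow}, the error is $O(x/(\sqrt M\log x))$ as soon as $|\alpha-b/r|\le1/r^2$ and
\[
M\le\min\Big\{\frac r{(\log x)^2},\ \frac x{r(\log x)^2},\ x^{11/30-\ep}\Big\}.
\]
This contains both parts of \cite[Theorem 1.1]{GL} and removes the factor $\sqrt{\log M}$. We have not been able to prove \eqref{conj} when both $M>x^{11/30-\ep}$ and $R>x^{3/7-\ep}$.

The error term is best possible for each individual $\alpha$ and $M$.

\begin{proposition}\label{lower}
Let $\alpha\in\mathbb R$ and $1\le M\le\sqrt x$, with $\min\{M,R\}\le x^{3/7}$. There is a completely multiplicative $f:\mathbb N\to\mathbb U$ such that
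\[
|E_f(M)|\gg\frac{x}{\sqrt M\log x}+\frac{x}{\sqrt R}.
\]
\end{proposition}

Theorem \ref{main} also gives an inverse theorem for large sums.

\begin{corollary}\label{inverse}
There is an absolute constant $C$ with the following property. Suppose that $\max\{x^{-2/11},C(\log x)/\sqrt R\}\le c\le\frac12$ and
$|\sum_{n\le x}f(n)e(n\alpha)|\ge cx/\log x$. Then there is a positive integer $h\ll c^{-2}$ such that
\[
\Big|\sum_{p\le x/h}f(p)e(hp\alpha)\Big|\gg\frac{c}{\log(1/c)}\,\pi(x/h).
\]
\end{corollary}

In \cite[Corollary 1.1]{GL} the number $c$ is fixed, $h\ll c^{-2}\log(1/c)$, and the correlation, taken over a dyadic interval, has size $c^3/\log(1/c)$.

\begin{example}\label{exa}
Let $\alpha=\sqrt2$ and fix a large integer $K$. Let $f$ be completely multiplicative, with $f(p)=1$ for $p\le K$, $f(p)=\frac1K\sum_{m\le x/p}e(-mp\alpha)$ for $x/K<p\le x$, and $f(p)=0$ otherwise. We check in section \ref{sec:inv} that one may take $c\asymp(\log K)/K$, while every correlation with bounded $h$ is $O(1/K)$. So the factor $c/\log(1/c)$ cannot be improved.
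\end{example}

\subsection{From exponential sums to Dirichlet polynomials}
The largest primes are handled by a maximal large sieve. Maximal inequalities were brought into this subject by Robles \cite{Ro1}. For the other terms we expand $e(n\alpha)$ in the functions $\chi(n)n^{it}$, separating the primes that divide the denominator as in \cite{Gou,Ro2}. We then write $f$ as an average of triple convolutions. Our identity for this is related to that of Granville, Harper and Soundararajan \cite{GHS}, and to the integral form of Ramar\'e's identity in \cite{Gou}. It allows us to avoid any loss of logarithms, even when $R$ is a power of $x$.

The hardest terms are products of three factors of size $x^{1/3}$. For these the usual bilinear estimate gives $x^{5/6}$, which limits one to $M\le x^{1/3}$. To go further when $R$ is near $\sqrt x$, we must count large values of Dirichlet polynomials of length $R^{2/3}$. (Compare the work of Maynard, Pandey and Radziwi\l\l\ \cite{MPR} on sums over primes.) For a prime modulus, the extension by Chen, Gupta and Li \cite{CGL} of the theorem of Guth and Maynard \cite{GM} gives no saving at this length. We prove the estimate that we need, Proposition \ref{LV}, by combining the cubic trace of \cite{GM} with H\"older's inequality for Schatten norms.

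\subsection{Notation}
We write $n\sim N$ for $N<n\le2N$, and $A\la B$ if $A\ll_\delta x^\delta B$ for every $\delta>0$. The number $\eta>0$ is fixed and sufficiently small in terms of $\ep$. Implied constants in sections \ref{sec:LV} and \ref{sec:proof} may depend on both. Let $q$ attain the minimum defining $R$, and let $a$ be an integer nearest to $q\alpha$. Minimality gives $(a,q)=1$. We put
\[
\alpha=\frac aq+\beta,\qquad B=\frac Rq=\max\{1,x|\beta|\},\qquad \varrho=\frac{\phi(q)}q .
\]

\section{Large primes and the claims in the introduction}

\subsection{A large sieve for the points $p\alpha$}

\begin{lemma}\label{bohr}
Let $1\le K\le x^{4/9}$. For all complex numbers $c_m$,
\[
\sum_{p\le x/K}\max_{k\le4K}\Big|\sum_{m\le k}c_me(mp\alpha)\Big|^2\ll\frac{x}{\log x}\Big(\frac1K+\frac{(\log x)^{1/3}}R\Big)\sum_{m\le4K}|c_m|^2 .
\]
\end{lemma}

\begin{proof}
Put $P=x/K$. We first show that, for any real $\vartheta$,
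\begin{equation}\label{count}
\#\Big\{p\le P:\|p\alpha-\vartheta\|\le\frac1K\Big\}\ll\Delta:=\frac P{\log x}\Big(\frac1K+\frac{(\log x)^{1/3}}R\Big).
\end{equation}
Since $P/R\ge x^{1/18}$, the primes dividing $q$ may be ignored. For any other prime counted, there is an integer $j\equiv ap\pmod q$ with $|j/q+p\beta-\vartheta|\le1/K$. Thus $(j,q)=1$, and $j$ lies in a fixed interval of length $L=3R/K+(\log x)^{1/3}$. By the upper bound sieve, the number of such $j$ is
\[
\ll L\prod_{p\mid q,\ p\le L}(1-1/p)\ll\varrho L,
\]
because $\sum_{p\mid q,\,p>(\log x)^{1/3}}1/p\ll1$. Given $j$, the prime $p$ lies in one class modulo $q$ and in an interval of length $2P/B$. The Brun--Titchmarsh theorem leaves $\ll P/(\varrho R\log x)$ choices, which proves \eqref{count}.

The points $p\alpha$ can therefore be divided into $O(\Delta)$ sets, each $\gg1/K$ spaced modulo $1$. To each set we apply Montgomery's maximal large sieve \cite{Mo2}. It states that for $\delta$-spaced points $\vartheta_i$,
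\[
\sum_i\max_{k\le N}\Big|\sum_{m\le k}c_me(m\vartheta_i)\Big|^2\ll(N+\delta^{-1})\sum_{m\le N}|c_m|^2.\qedhere
\]
\end{proof}

By the Cauchy--Schwarz inequality, Lemma \ref{bohr} gives
\begin{equation}\label{block}
\sum_{p\le x/K}\max_{k\le2K}\Big|\sum_{m\le k}f(m)e(mp\alpha)\Big|\ll\frac x{\sqrt K\log x}+\frac x{\sqrt R(\log x)^{5/6}}.
\end{equation}

\begin{lemma}\label{top}
If $1\le M\le K_0\le\min\{x^{4/9},R\exp((\log x)^{2/3})\}$, then
\[
E_f(M)-E_f(K_0)\ll\frac x{\sqrt M\log x}+\frac x{\sqrt R}.
\]
\end{lemma}

\begin{proof}
The difference is $\sum_{x/K_0<p\le x/M}f(p)\sum_{m\le x/p}f(m)e(mp\alpha)$. Apply \eqref{block} to the primes in $(x/2K,x/K]$, for each $K=2^jM\le K_0$. The second term of \eqref{block} exceeds the first only when $K>R/(\log x)^{1/3}$, and there are $O((\log x)^{2/3})$ such $K$.
\end{proof}

\subsection{Optimality: Proof of Proposition \ref{lower}}
We first obtain $x/\sqrt R$. Fix a smooth $w\ge0$, supported in $[\frac14,1]$, with $w\ge1$ on $[\frac12,\frac34]$. Mellin inversion gives $w(u/x)e(-\beta u)=\int\varphi(t)u^{it}dt$. By Plancherel's theorem $\int|\varphi(t)|^2(B^2+t^2)dt\ll B^2$, and so $\int|\varphi|\ll\sqrt B$. Next,
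\[
\mathbf 1_{(n,q)=1}e(-an/q)=\sum_{\chi\bmod q}\frac{\chi(-a)\tau(\overline\chi)}{\phi(q)}\chi(n),
\]
where $\tau(\chi)$ is the Gauss sum. The quantity $\phi(q)^{-1}\sum_\chi|\tau(\chi)|$ is multiplicative in $q$. It equals $((p-2)\sqrt p+1)/(p-1)$ at a prime $p$, and $(1-1/p)p^{\nu/2}$ at $p^\nu$ for $\nu\ge2$. Hence it is $\ll\varrho\sqrt q$. Multiply the two expansions by $e(n\alpha)$ and sum over $n$. This gives
\[
\sum_{\substack{(n,q)=1\\ P^+(n)\le x/M}}w(n/x)\ll\varrho\sqrt R\,\sup_{\chi,t}|E_{\chi(n)n^{it}}(M)|.
\]
The left side is $\gg\varrho x$. To see this, count the integers $p_1p_2m\in(\frac x2,\frac{3x}4]$ coprime to $q$ with $x^{1/4}<p_1,p_2\le x^{1/3}$. These are $\sqrt x$-smooth, each arises $O(1)$ times, and each admissible pair $p_1,p_2$ gives $\gg\varrho x/(p_1p_2)$ values of $m$.

It remains to obtain $x/(\sqrt M\log x)$ when $M\le R/(\log x)^2$, so that $M\le x^{3/7}$. We adapt the random construction of \cite[Proposition 1.1]{GL}. Let $\mathcal P$ be the set of primes in $(x/2M,x/M]$, and let the $f(p)$ with $p\le x/2M$ be independent and uniform on the unit circle. For an interval of integers $I\subset[1,2M]$ put $F_I(\vartheta)=\sum_{m\in I}f(m)e(m\vartheta)$. The sum and product of two integers determine them up to order. So Lemma \ref{bohr}, applied to $F_I^2$ with $K=M$, gives
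\[
\ex\sum_{p\in\mathcal P}|F_I(p\alpha)|^4\ll|\mathcal P||I|^2.
\]
Put $F_p=F_{[1,x/p]}(p\alpha)$. The integers in $[1,x/p]$ form a disjoint union of intervals $(j2^i,(j+1)2^i]$, at most one for each $i$. Minkowski's inequality gives
\[
\Big(\ex\sum_{p\in\mathcal P}|F_p|^4\Big)^{1/4}\ll\sum_{2^i\le2M}(|\mathcal P|M2^i)^{1/4}\ll(|\mathcal P|M^2)^{1/4}.
\]
Also $\ex|F_p|^2=\lfloor x/p\rfloor\gg M$. By H\"older's inequality, some choice of $f$ has $\sum_{p\in\mathcal P}|F_p|\gg|\mathcal P|\sqrt M\gg x/(\sqrt M\log x)$. Finally $E_f(M)=E_f(2M)+\sum_{p\in\mathcal P}f(p)F_p$. We choose the $f(p)$, $p\in\mathcal P$, on the unit circle so that all these terms have the same argument. \qed

\subsection{The inverse theorem}\label{sec:inv}

\begin{proof}[Deduction of Corollary \ref{inverse}]
Take $M=(C/c)^2\ll x^{4/11}$. Theorem \ref{main}, together with \eqref{block} for $K=M$, gives
\[
\sum_{n\le x}f(n)e(n\alpha)=\sum_{m\le M}f(m)\sum_{p\le x/m}f(p)e(mp\alpha)+O\Big(\frac{cx}{C\log x}\Big).
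\]
If $C$ is large, the double sum has size at least $cx/(2\log x)$. The result follows since $\sum_{m\le M}\pi(x/m)\ll x\log(1/c)/\log x$.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{exa}]
Here $R\asymp\sqrt x$. By Vinogradov's theorem, $\sum_{p\le y}e(jp\alpha)=o(\pi(y))$ for each fixed $j\ne0$. Hence, up to errors $o(\pi(x))$, the full sum is
\[
\frac1K\sum_{x/K<p\le x}\Big|\sum_{m\le x/p}e(mp\alpha)\Big|^2=\frac1K\sum_{x/K<p\le x}\Big\lfloor\frac xp\Big\rfloor=\frac{\log K+O(1)}K\,\pi(x).
\]
In the same way, for fixed $h$,
\[
\sum_{p\le x/h}f(p)e(hp\alpha)=\frac1K\#\{x/K<p\le x/h\}+o(\pi(x)).\qedhere
\]
\end{proof}

\section{Large values of Dirichlet polynomials}\label{sec:LV}

\subsection{Auxiliary results}
In this section $T\ge1$, and $D$ is any number with $qTx^\eta\ll D\le x$. All lengths are at most $x^{O(1)}$, and the variables $n,k,l$ run over positive integers coprime to $q$.

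Let $\Gamma=(\mathbb Z/q\mathbb Z)^\times\times(0,\infty)$, and identify $n$ with $(n\bmod q,n)\in\Gamma$. A pair $\xi=(\chi,t)$, with $\chi$ a character modulo $q$ and $t\in\mathbb Z$, defines the character $\xi(u,y)=\chi(u)y^{it}$ of $\Gamma$. These characters are orthonormal for the mean $\ex_v$ over $v=(u,y)$ with $u$ uniform and $\log y$ uniform in $[0,2\pi]$. Let $\Omega$ be the set of $\xi$ with $|t|\le T$. The condition on $D$ is unchanged if $T$ is doubled, so our estimates also apply to sets of quotients $\xi\overline{\xi'}$.

The mean value theorem \cite[Theorem 9.12]{IK} gives
\begin{equation}\label{mvt}
\sum_{\xi\in\Omega}\Big|\sum_{n\le N}c_n\xi(n)\Big|^2\la(N+D)\sum_{n\le N}|c_n|^2 .
\end{equation}
Now suppose that $a_n\ll1$, that $W\subset\Omega$ has $J$ elements, and that
\begin{equation}\label{hyp}
|A(\xi)|\ge V\ \text{ for all }\xi\in W,\qquad\text{where } A(\xi)=\sum_{n\sim N}a_n\xi(n).
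\end{equation}
Put $\lambda=JV^2/N$ and $\Lambda=\lambda^2/J=JV^4/N^2$. Applying \eqref{mvt} to $A$ and to $A^2$ gives
\begin{equation}\label{mv2}
\lambda\la N+D,\qquad\Lambda\la N^2+D.
\end{equation}
Huxley's theorem \cite{Hu} states that $J\la N^2V^{-2}+DN^4V^{-6}$, that is,
\begin{equation}\label{hux}
\lambda\la N+(DNJ^2)^{1/3}.
\end{equation}
For $N\ge(qT)^{2/3}$, Chen, Gupta and Li \cite[Theorem 1.1]{CGL} proved that
\[
J\la N^2V^{-2}+\big((qT)^{1/2}N^3+q^{4/3}TN^2+qTN^{12/5}\big)V^{-4}.
\]
They assume that the characters are primitive; the general case follows on grouping characters by conductor. Since $DN^{2/5}\le D^{1/2}N+D^{4/3}$, this gives
\begin{equation}\label{cgl}
\lambda\la N+J^{1/2}(D^{1/2}N+D^{4/3})^{1/2}.
\end{equation}
For $N<D^{2/3}$, \eqref{cgl} follows from \eqref{mv2}.

We need one further estimate.

\begin{proposition}\label{LV}
Assume \eqref{hyp}, with $N\le D^{5/7}$ and $J\ge D^{3/5}$. Then $\Lambda\la DN^{2/5}$.
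\end{proposition}

\subsection{The quadratic and cubic traces}
For any $W\subset\Omega$ with $J$ elements, put $\Phi(v)=\Phi_W(v)=\sum_{\xi\in W}\xi(v)$ and
\[
s(K)=s_W(K)=\frac1K\sum_{k,k'\sim K}|\Phi(k/k')|^2=\frac1K\sum_{\xi,\xi'\in W}\Big|\sum_{k\sim K}\xi\overline{\xi'}(k)\Big|^2 .
\]
Let $s^*(H)=\sup_{0<K\le H}s(K)$. Fix a smooth $w\ge0$, supported in $[\frac12,9]$, with $w\ge1$ on $[1,8]$. Let $G=G^{[N]}$ be the positive semidefinite matrix with entries $\sum_nw(n/N)\xi\overline{\xi'}(n)$, for $\xi,\xi'\in W$. Poisson summation gives $G=\sum_{m\in\mathbb Z}G_m$, where
\[
G_m(\xi,\xi')=\frac1q\sum_{u\in(\mathbb Z/q\mathbb Z)^\times}\int w\Big(\frac yN\Big)\,\xi\overline{\xi'}(u,y)\,e\Big(\frac{m(u-y)}q\Big)dy .
\]
Note that $G_m^*=G_{-m}$. Put $H=D/N$ and $G'=\sum_{0<|m|\le H}G_m$. Repeated integration by parts shows that the terms $|m|>H$ are negligible, and that $G_0(\xi,\xi')\ll\mathbf 1_{\chi=\chi'}\varrho N(1+|t-t'|)^{-2}$. Therefore, in operator norm,
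\begin{equation}\label{gram}
G=G_0+G'+O(x^{-10}),\qquad\|G_0\|\ll\varrho N .
\end{equation}
We write $\|\cdot\|_j$ for the Schatten norm, which is the $\ell^j$ norm of the singular values.

\begin{lemma}\label{trace}
Let $\bM(v)$ be the matrix $(\Phi(vk/k'))_{k,k'\le H}$, and let $Q=\ex_v\|\bM(v)\|_4^4$. Then
\[
\|G'\|_2^2\la Ns^*(H)\qquad\text{and}\qquad|\tr G'^3|\la N^2(JQ)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $m=dk$, where $k\ge1$ is coprime to $q$ and every prime factor of the signed integer $d$ divides $q$. Fixing $d$ and a dyadic range for $k$ splits $G'$ into $x^{o(1)}$ blocks $\sum_{k\in\mathcal K}G_{dk}$, where $\mathcal K=\{k\sim K:|d|k\le H\}$. Replacing $v=(u,y)$ by $v/k$, we see that such a block has entries
\[
\frac1q\sum_u\int e\Big(\frac{d(u-y)}q\Big)\sum_{k\in\mathcal K}\frac1kw\Big(\frac y{kN}\Big)\xi\overline{\xi'}(v/k)\,dy .
\]

Take $j\in\{2,3\}$ blocks, with data $d_i,K_i,\mathcal K_i$ indexed modulo $j$. Let $\bM_i(v)$ be the submatrix of $\bM(v)$ with rows in $\mathcal K_i$ and columns in $\mathcal K_{i+1}$. Let $\mathbf B_i(y)$ be the diagonal matrix with entries $k^{-1}w(y/kN)$, $k\in\mathcal K_i$. With $v_i=(u_i,y_i)$, the trace of the product of the blocks is
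\[
\Theta=\frac1{q^j}\sum_{u_1,\dots,u_j}\int e\Big(\frac1q\sum_id_i(u_i-y_i)\Big)\tr\prod_{i=1}^j\big(\mathbf B_i(y_i)\bM_i(v_{i+1}/v_i)\big)\,dy_1\cdots dy_j .
\]
The matrices $\bM_i(v_{i+1}/v_i)$ do not change if every $v_i$ is multiplied by the same $(u_0,y_0)\in\Gamma$. Make this substitution. Then average over all $u_0$, and over $y_0\in[1,2]$ against a fixed smooth bump function. The first average produces a Ramanujan sum $c_q$. In the second we may integrate by parts twice. The matrix $\mathbf B_i(y_0y_i)$ and its derivatives in $y_0$ have norm $O(1/K_i)$, and vanish unless $K_iN/4\le y_i\le18K_iN$.

Let $\mu_i$ be the probability measure under which $u_i$ is uniform and $\log y_i$ is uniform on this range. H\"older's inequality for Schatten norms now gives
\begin{equation}\label{theta}
|\Theta|\ll N^j\int\kappa\prod_{i=1}^j\|\bM_i(v_{i+1}/v_i)\|_j\,d\mu_1\cdots d\mu_j,
\end{equation}
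where
\[
\kappa=\frac{|c_q(\sum_i d_iu_i)|}{\phi(q)}\Big(1+\frac{|\sum_i d_iy_i|}q\Big)^{-2}.
\]
For any integer $z$ we have
\[
\sum_{u\bmod q}|c_q(z+du)|\le\sum_{u\bmod q}(z+du,q)\le\sum_{r\mid q}q\,(r,d)\la q|d|.
\]
Also, the second factor of $\kappa$ has mean $\ll q/(|d_i|K_iN)$ over $y_i$. So, uniformly in the other variables,
\begin{equation}\label{marg}
\int\kappa\,d\mu_i\la\frac1{K_iN}.
\end{equation}

For $j=2$, take a block and its adjoint. For every $v$,
\[
\|\bM_i(v)\|_2^2\le\sum_{k,k'\sim K}|\Phi(vk/k')|^2=\sum_{\xi,\xi'\in W}\xi\overline{\xi'}(v)\Big|\sum_{k\sim K}\xi\overline{\xi'}(k)\Big|^2\le Ks(K).
\]
Hence $|\Theta|\la Ns(K)$, and the first claim follows from the triangle inequality.

For $j=3$, apply H\"older's inequality to \eqref{theta}, with weight $\kappa$. In the factor containing $\bM_i$, integrate first over $v_{i+2}$ using \eqref{marg}. This gives
\[
|\Theta|\la N^2\prod_{i=1}^3\big(K_{i+2}^{-1}\,\ex_v\|\bM_i(v)\|_3^3\big)^{1/3}.
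\]
Orthogonality gives $\ex_v\|\bM_i(v)\|_2^2\ll K_iK_{i+1}J$. Since $\|\bM_i\|_3^3\le\|\bM_i\|_2\|\bM_i\|_4^2$ and $\|\bM_i\|_4\le\|\bM\|_4$, we get $\ex_v\|\bM_i(v)\|_3^3\ll(K_iK_{i+1}JQ)^{1/2}$. The powers of the $K_i$ cancel, and the second claim follows.
\end{proof}

The next lemma is Heath-Brown's estimate for double zeta sums \cite{HB}, in a form with characters; see also \cite{CGL}. We include his argument, which is short at this point.

\begin{lemma}\label{HB}
For every $W\subset\Omega$ with $J$ elements,
\[
s(K)\la J^2+\min\big\{J^{3/2}(K+D^{1/3}),\ JK+J^{5/4}D^{1/2}\big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{gram} and Lemma \ref{trace},
\begin{equation}\label{refl}
\tilde s(L):=\frac1L\sum_{L<n,n'\le8L}|\Phi(n/n')|^2\le\frac{\|G^{[L]}\|_2^2}L\la JL+s^*(D/L).
\end{equation}
Let $K_1\ge D^{1/3}$, $K\le K_1$ and $L=(K_1\log x)^2$. By the Cauchy--Schwarz inequality,
\[
s(K)^2\le\frac{J^2}{K^2}\sum_{k_1,\dots,k_4\sim K}\Big|\Phi\Big(\frac{k_1k_2}{k_3k_4}\Big)\Big|^2\la J^2\tilde s(L).
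\]
For the last step, multiply numerator and denominator by $l$, average over the primes $l\sim L/K^2$ not dividing $q$, and use the divisor bound. Since $D/L\le K_1$, \eqref{refl} gives $s^*(K_1)^2\la J^2(JK_1^2+s^*(K_1))$. Thus $s^*(K_1)\la J^2+J^{3/2}K_1$, which proves the first bound.

The same averaging gives $s(K)\la\tilde s(L)$ for any $L\ge K(\log x)^2$. Take $L=(K+J^{1/4}D^{1/2})(\log x)^2$ and insert the first bound in \eqref{refl}. As $J^{3/2}D^{1/3}\le J^2+J^{5/4}D^{1/2}$, this proves the second.
\end{proof}

\subsection{Proof of Proposition \ref{LV}}
By \eqref{mv2} we may assume that $N\ge D^{5/8}$, so that $H^2\le D\le H^4$. We may also assume that $\Lambda\ge DN^{2/5}$. Then $J=\lambda^2/\Lambda\la DN^{-2/5}$. Put
\[
\Sigma=N+J+D^{2/3},\qquad Z=N^{3/5}J^2\Sigma/D,\qquad H_1=H+D^{1/3}.
\]
Note that $\Sigma\la DN^{-2/5}$ and $Z\ge N^3J\Sigma/V^4$. We shall prove that
\begin{equation}\label{Q}
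Q\la H^3(Z+Z^{3/4}H_1).
\end{equation}

Let $b(\psi)=|\sum_{k\le H}\psi(k)|^2$, $W_\psi=\{\xi\in W:\xi\psi\in W\}$ and $r(\psi)=|W_\psi|$. We have $\bM(v)=\sum_{\xi\in W}\xi(v)\mathbf e_\xi\mathbf e_\xi^*$, where $\mathbf e_\xi=(\xi(k))_{k\le H}$. Expanding $\tr((\bM\bM^*)^2)$ and using orthogonality gives
\begin{equation}\label{par}
Q=\sum_{\psi,\psi'}b(\psi)b(\psi')r(\psi,\psi'),
\end{equation}
where $r(\psi,\psi')$ counts the $\xi$ with $\xi,\xi\psi,\xi\psi',\xi\psi\psi'\in W$. This count is symmetric, and $\sum_{\psi'}r(\psi,\psi')=r(\psi)^2$.

For $\rho$ a power of $2$, let $\Psi=\{\psi:\rho\le r(\psi)<2\rho\}$ and $U=|\Psi|$. There are $O(\log x)$ non-empty sets of this kind. By \eqref{hyp},
\begin{align*}
\rho UV^2\le\sum_{\psi\in\Psi}\sum_{\xi\in W}|A(\xi\psi)|^2&\ll\sum_{n,n'\sim N}|\Phi_W(n/n')\Phi_\Psi(n/n')|\\
&\le N\big(s_W(N)s_\Psi(N)\big)^{1/2}.
\end{align*}
Apply the second bound of Lemma \ref{HB} to both sets. Since $s_W(N)\la J\Sigma$, we get
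\begin{equation}\label{rho}
\rho^2\la\frac ZN\Big(1+\frac NU+\frac{D^{1/2}}{U^{3/4}}\Big).
\end{equation}

Call $\Psi$ \emph{large} if $U\ge N+D^{2/3}$, in which case $\rho^2\la Z/N$. We use $2b(\psi)b(\psi')\le b(\psi)^2+b(\psi')^2$ and then \eqref{mvt}. The terms of \eqref{par} with both $\psi$ and $\psi'$ in large sets contribute
\[
\la\frac ZN\sum_{\psi:\,r(\psi)>0} b(\psi)^2\la\frac ZN\,DH^2=ZH^3 .
\]

By symmetry, it remains to treat the terms with $\psi$ in a set $\Psi$ that is not large. By the first bound of Lemma \ref{HB}, applied to $W_\psi$, they contribute
\begin{equation}\label{small}
\sum_{\psi\in\Psi}b(\psi)\sum_{\xi,\xi'\in W_\psi}b(\xi'\overline\xi)\la H(\rho^2+\rho^{3/2}H_1)\sum_{\psi\in\Psi}b(\psi).
\end{equation}
Put $\gamma=\max\{1,U^{1/4}D^{1/2}/N\}$. Here \eqref{rho} gives $\rho^2\la\gamma Z/U$. By \eqref{mvt} we have $\sum_\Psi b^2\la DH^2$ and $\sum_\Psi b^4\la H^8$. So H\"older's inequality gives
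\[
\sum_{\psi\in\Psi}b(\psi)\la\min\{U^{1/2}D^{1/2}H,\ U^{3/4}H^2\}=U^{3/4}H^2/\gamma .
\]
Inserting these two bounds in \eqref{small} proves \eqref{Q}.

By duality, \eqref{hyp} implies that $\lambda\ll\|G\|$. By \eqref{gram}, every eigenvalue of $G'$ is at least $-O(N)$, and so $\lambda^3\ll JN^3+|\tr G'^3|$. Lemma \ref{trace} and \eqref{Q} now give
\[
\Lambda^3\la\frac{N^6}J+\frac{N^4Q}{J^2}\la\frac{N^6}J+D^2N^{8/5}\Sigma+D^3N^{6/5}\Big(\frac{N\Sigma^3H_1^4}{D^3J^2}\Big)^{1/4}.
\]
The first two terms are $\la D^3N^{6/5}$. For the third, $D^{3/5}\le J\la D^{3/4}$ gives $\Sigma^3/J^2\la\max\{N^3,D^2\}D^{-6/5}$. If $N\le D^{2/3}$, the bracket is therefore $\la D^{9/5}/N^3\le1$. If $N\ge D^{2/3}$, it is $\la N^4D^{-43/15}\le1$. \qed

\subsection{A mean square bound with no logarithmic loss}
Let $\delta\ge1/\log x$. We say that a sequence $a_n$, supported on integers coprime to $q$, has \emph{density $\delta$} if there are real numbers $\theta_d\ll1$, supported on $d\le x^{\eta/2}$ with $(d,q)=1$, such that
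\[
|a_n|\le\nu(n):=\sum_{d\mid n}\theta_d\ \text{ whenever }(n,q)=1,\qquad\text{and}\qquad\varrho\sum_d\frac{\theta_d}d\ll\delta .
\]

\begin{lemma}\label{logfree}
Let $a_n$ have density $\delta$, and let $N\ge x^\eta$. Then $\sum_{n\sim N}|a_n|\ll\delta N$. If moreover $W\subset\Omega$ and $N\ge x^\eta\min\{D,|W|\sqrt D\}$, then
\[
\sum_{\xi\in W}\Big|\sum_{n\sim N}a_n\xi(n)\Big|^2\ll\delta^2N^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows by summing $\nu(n)$, since the number of $n\sim N/d$ coprime to $q$ is $\varrho N/d+O(x^{o(1)})$. By duality, the mean square is at most $\|G^\nu\|\sum_{n\sim N}|a_n|$, where
\[
G^\nu(\xi,\xi')=\sum_nw(n/N)\nu(n)\xi\overline{\xi'}(n)=\sum_d\theta_d\,\xi\overline{\xi'}(d)\,G^{[N/d]}(\xi,\xi').
\]
Apply \eqref{gram} to each $G^{[N/d]}$. The zero frequencies add up to $(\sum_d\theta_d/d)G_0^{[N]}$, which has norm $\ll\delta N$. If $N\ge x^\eta D$, every matrix $G'$ that occurs is zero. Otherwise each has norm $\la|W|\sqrt D$, by Lemma \ref{trace} and the trivial bound $s(K)\ll|W|^2K$. Their total contribution is then $\la Nx^{-\eta/2}$.
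\end{proof}

For $0\le\tau\le1$, let $e_\tau$ be the multiplicative function with $e_\tau(p^j)=\tau^j/j!$. Let $\ell(p)=\log p/\log x$ at primes, and $\ell(n)=0$ otherwise. Put $\delta_\tau=\varrho(\varrho\log x)^{\tau-1}$, so that
\begin{equation}\label{dens}
\delta_0=\frac1{\log x},\qquad\delta_\tau\delta_{1-\tau}=\frac\varrho{\log x}.
\end{equation}

\begin{lemma}\label{sieve}
Restricted to $n\le x^2$ with $(n,q)=1$, both $e_\tau$ and $e_\tau*\ell$ have density $\delta_\tau$, uniformly in $\tau$. In particular $\ell$ has density $\delta_0$.
\end{lemma}

\begin{proof}
Let $z=x^{\eta/22}$. Let $\theta_d^+$ be the upper bound beta sieve weights of level $z^{10}$ for the primes $p<z$ not dividing $q$. Put $\theta_d=\theta^+_d\prod_{p\mid d}(1-\tau)$. The fundamental lemma \cite[Lemma 6.8]{FI} gives
\[
\varrho\sum_d\frac{\theta_d}d\ll\varrho\prod_{p<z,\ p\nmid q}\Big(1-\frac{1-\tau}p\Big)\ll\delta_\tau .
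\]
Form a random divisor $m$ of $n$ by keeping each prime $p<z$ dividing $n$ independently with probability $1-\tau$. Then $\nu(n)=\ex\sum_{d\mid m}\theta_d^+\ge\mathbb P(m=1)=\prod_{p\mid n,\,p<z}\tau$. Hence $e_\tau(n)\le\nu(n)$, and for $n\le x^2$,
\[
(e_\tau*\ell)(n)\le2\nu(n)+\sum_{p\mid n,\ p<z}\ell(p)\nu(n/p).
\]
The right side is a divisor sum of the required kind, since $\sum_{p<z}\ell(p)/p\ll1$.
\end{proof}

\section{Exponential sums over smooth numbers: Proof of Theorem \ref{main}}\label{sec:proof}

We treat two overlapping cases.
\begin{itemize}
\item[(I)] $R\le x^{3/7-\ep}$. Here we put $K_0=R\exp((\log x)^{2/3})$.
\item[(II)] $R\ge x^{2/5}$. Here we put $K_0=x^{2/5}$.
\end{itemize}
By \eqref{split} and Lemma \ref{top}, it suffices to prove for $K_0\le M\le\sqrt x$ that
\begin{equation}\label{goal}
E_f(M)\ll\begin{cases}x/\sqrt R&\text{in case (I)},\\ x^{49/60+O(\eta)}&\text{in case (II)}.\end{cases}
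\end{equation}
Indeed, $x/\sqrt M\ge x^{49/60+\ep/2}$ when $M\le x^{11/30-\ep}$. From now on $T=\lceil B\log x\rceil$, so that $qT\asymp R\log x$.

\subsection{Passing to Dirichlet polynomials}
Let $g$ be multiplicative, with $g(p^j)=f(p)^j/j!$ if $p\nmid q$, and $g(p^j)=0$ if $p\mid q$ and $j\ge1$. Write $f=h*g$. If $p\mid q$ then $h(p^j)=f(p^j)$. If $p\nmid q$ then $h(p)=0$ and $|h(p^j)|\le3$. For a sequence $c$ supported on integers coprime to $q$, put
\[
\cT(c)=\sum_{n\le x}(h*c)(n)e(n\alpha).
\]
Since $q\le\sqrt x$, we have $h(l)=0$ whenever $l\le x$ and $P^+(l)>\sqrt x$. Hence
\begin{equation}\label{two}
E_f(M)=\cT(g\mathbf 1_{P^+\le\sqrt x})+\cT(g*f_M),
\end{equation}
where $f_M$ is the restriction of $f$ to the primes in $(\sqrt x,x/M]$.

\begin{lemma}\label{transfer}
Let $c$ be the convolution of two or three sequences $a_i$, each supported on the integers $n\sim N_i$ coprime to $q$. Put $X=\prod N_i$ and
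\[
\cI=\sup\sum_{\chi\bmod q}\int_{-T}^T\prod_i\Big|\sum_na_i'(n)\chi(n)n^{it}\Big|\,dt,
\]
where the supremum is over all sequences with $|a_i'|\le|a_i|$. Then
\[
\cT(c)\ll\frac{\cI}{\varrho\sqrt R}\min\Big\{\Big(\frac xX\Big)^{3/4},\ e^{O(\sqrt{\log x})}\Big(\frac xX\Big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\sigma\in\{\frac12,\frac34\}$. Write $\mathcal E$ for a factor that is $O(1)$ if $\sigma=\frac34$, and $e^{O(\sqrt{\log x})}$ if $\sigma=\frac12$. For $(k,q)=1$ we have
\[
e(alk/q)=\frac1{\phi(q)}\sum_\chi\gamma_\chi(l)\chi(k),\qquad\gamma_\chi(l)=\sum_{u\bmod q}\overline\chi(u)e(alu/q).
\]
We claim that, uniformly in $\chi$,
\begin{equation}\label{gauss}
\sum_{l\le x}|h(l)\gamma_\chi(l)|\,l^{-\sigma}\ll\mathcal E\sqrt q .
\end{equation}
By the Chinese remainder theorem, the sum is bounded by an Euler product over $p\le x$. The primes $p\nmid q$ contribute at most $\prod_{p\le x}(1+3\sum_{j\ge2}p^{-j\sigma})\ll\mathcal E$. Now let $p^\nu\|q$, and let the component of $\chi$ at $p$ have conductor $p^\mu$. If $\mu\ge1$, the local Gauss sum vanishes unless $p^{\nu-\mu}\|l$, and then it has modulus $p^{\nu-\mu/2}$. So the Euler factor is at most $p^{\nu/2}$. If $\mu=0$, the local sum is a Ramanujan sum, and the Euler factor is at most
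\[
p^{(\nu-1)(1-\sigma)}+p^{\nu(1-\sigma)}\frac{1-1/p}{1-p^{-\sigma}}.
\]
For $\sigma=\frac34$ this is at most $4p^{\nu/4}$, which is at most $p^{\nu/2}$ once $p>256$. For $\sigma=\frac12$ it equals $p^{\nu/2}(1+2/\sqrt p)$, and $\sum_{p\mid q}p^{-1/2}\ll\sqrt{\log x}$. This proves \eqref{gauss}.

Let $F(u)=w_0(u-\lfloor x\rfloor)e(\beta u)$, where $w_0$ is a fixed smooth non-increasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $s=\sigma+it$, the Mellin transform $\widetilde F(s)$ is an average of integrals $\int_0^ye(\beta u)u^{s-1}du$ with $y\le x+1$. A dyadic range $u\asymp U$ contributes $\ll U^\sigma(1+|\beta|U)^{-1/2}$. This follows from the trivial bound, the first derivative test if $|t|\le|\beta|U$, and the second derivative test otherwise. Hence $\widetilde F(s)\ll\mathcal Ex^\sigma/\sqrt B$. For $|t|\ge T$, the first derivative test gives $\widetilde F(s)\ll x^\sigma/|t|$, and two integrations by parts give $\widetilde F(s)\ll x^{\sigma+2}/t^2$. Therefore
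\begin{equation}\label{mellin}
\sum_{j\in\mathbb Z}\ \max_{|t-2jT|\le T}|\widetilde F(\sigma+it)|\ll\frac{\mathcal Ex^\sigma}{\sqrt B}+\frac{x^\sigma\log x}T\ll\frac{\mathcal Ex^\sigma}{\sqrt B}.
\end{equation}

By Mellin inversion,
\[
\cT(c)=\frac1{2\pi\phi(q)}\sum_\chi\int_{\mathbb R}\widetilde F(s)\sum_{l\le x}\frac{h(l)\gamma_\chi(l)}{l^s}\prod_i\sum_n\frac{a_i(n)\chi(n)}{n^s}\,dt .
\]
On the range $|t-2jT|\le T$ take $a_i'(n)=a_i(n)(N_i/n)^{\sigma}e(-jT\log n/\pi)$. The lemma now follows from \eqref{gauss} and \eqref{mellin}.
\end{proof}

We call such a sequence $c$ a \emph{block}. Only blocks with $X\le x$ contribute. The fractional part of $t$ can be absorbed in the coefficients, so that
\[
\cI\le\sup\sum_{\xi\in\Omega}\prod_i|A_i(\xi)|,\qquad A_i(\xi)=\sum_na_i'(n)\xi(n).
\]

For a block with three bounded factors, we relabel so that $N_1\ge N_2\ge N_3$. The $\xi$ for which some $|A_i(\xi)|\le x^{-2}$ contribute $O(1)$ to this sum. The others fall into $O((\log x)^3)$ \emph{level sets}, on each of which $V_i\le|A_i|<2V_i$ for $i=1,2,3$. For a level set with $J$ elements put $\lambda_i=JV_i^2/N_i$ and $\Lambda_i=\lambda_i^2/J$. Its contribution is $\ll JV_1V_2V_3=(X\Pi)^{1/2}$, where
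\begin{equation}\label{Pi}
\Pi=\lambda_1\lambda_2\lambda_3/J=\lambda_1(\Lambda_2\Lambda_3)^{1/2}.
\end{equation}
Since $N_3\le x/N_2^2$, \eqref{mv2} gives
\begin{equation}\label{L3}
\Lambda_3\la x^2/N_2^4+D.
\end{equation}

\subsection{A triple convolution}
In this subsection $p$ runs over the primes $p\le\sqrt x$ not dividing $q$. Define $g_\tau$ by
\[
\sum_ng_\tau(n)n^{-s}=\exp\Big(\tau\sum_pf(p)p^{-s}\Big).
\]
Then $|g_\tau|\le e_\tau$ and $g_1=g\mathbf 1_{P^+\le\sqrt x}$. Let $\upsilon(n)=\upsilon_0(\log n/\log x)$, where $\upsilon_0$ is a fixed smooth function, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac12+\eta,\infty)$. The sum $\sum_{n_1n_2=n}g_\tau(n_1)g_{1-\tau}(n_2)\upsilon(n_1)$ equals $g_1(n)$ at $\tau=0$, and $g_1(n)\upsilon(n)$ at $\tau=1$. Differentiating it in $\tau$ gives
\begin{equation}\label{ident}
g_1(n)(1-\upsilon(n))=\int_0^1\sum_{n_1n_2p=n}g_\tau(n_1)g_{1-\tau}(n_2)f(p)\big(\upsilon(n_1)-\upsilon(n_1p)\big)\,d\tau .
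\end{equation}
Since $\sum_{l\le x}|h(l)|l^{-1/2}\la1$, we have
\[
\cT(g_1\upsilon)\la\sum_{k\le x^{1/2+\eta}}\sqrt{x/k}\ll x^{3/4+\eta},
\]
which is acceptable in \eqref{goal}.

For $n\le x$, the terms in \eqref{ident} vanish unless $n_1\le x^{1/2+\eta}$ and $n_2\le\sqrt x$. We impose these two conditions and then separate the variables. If $\upsilon_0'(u)=\int\varphi(v)e^{iuv}dv$, then $\int|\varphi|\ll1$ and
\[
\upsilon(n_1)-\upsilon(n_1p)=-\ell(p)\int_0^1\!\!\int_{\mathbb R}\varphi(v)\,n_1^{iv/\log x}p^{iuv/\log x}\,dv\,du .
\]
By \eqref{two}, it is therefore enough to prove the bounds \eqref{goal} for $\cT(g*f_M)$ and for $\cT(a_1*a_2*a_3)$. Here the $a_i$ are any sequences supported on $n\le x^{1/2+\eta}$, $(n,q)=1$, such that for some $\tau\in[0,1]$,
\[
|a_1|\le e_\tau,\qquad|a_2|\le e_{1-\tau},\qquad|a_3|\le\ell .
\]

\subsection{The case $R\le x^{3/7-\ep}$}
Put $Y=x^{3/7-\ep/2}$ and $D=Yx^{-\eta}$, so that $D\ge qTx^\eta$.

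\medskip
\emph{The sum $\cT(g*f_M)$.} Split it into blocks with $n\sim N$ and $p\sim P$, where $\sqrt x\le P\le x/K_0$. By Lemmas \ref{logfree} and \ref{sieve}, the polynomial over primes has mean square $\ll P^2/(\log x)^2$. For the other one we use \cite[Theorem 6.4]{Mo1}, which states that
\[
\sum_{\chi\bmod q}\int_{-T}^T\Big|\sum_nc_n\chi(n)n^{it}\Big|^2dt\ll\varrho\sum_{(n,q)=1}(qT+n)|c_n|^2 .
\]
If $N\ge qT$, then $\cI\ll\varrho X/\log x$. By Lemma \ref{transfer}, these blocks contribute
\[
\ll\frac x{\sqrt R\log x}\sum_{NP\le x}\Big(\frac{NP}x\Big)^{1/4}\ll\frac x{\sqrt R}.
\]
If $N<qT$, then $\cI\ll(NR\log x)^{1/2}P$. These blocks contribute at most $e^{O(\sqrt{\log x})}x/\sqrt{K_0}\ll x/\sqrt R$.

\medskip
\emph{The sum $\cT(a_1*a_2*a_3)$.} Let $a_i^+$ and $a_i^-$ be the restrictions of $a_i$ to $n>Y$ and to $n\le Y$. Then $a_1*a_2*a_3$ equals
\[
a_1^+*(a_2*a_3)+a_2^+*(a_1^-*a_3)+a_3^+*(a_1^-*a_2^-)+a_1^-*a_2^-*a_3^- .
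\]
Split each of the first three terms dyadically into blocks with $j=2$ factors, as bracketed. Split the last into blocks with $j=3$ factors. We shall show that every block satisfies
\begin{equation}\label{Ibound}
\cI\ll\frac{\varrho X}{(\log x)^{j-1}}+x^{o(1)}(Xx^{1-\eta})^{1/2}.
\end{equation}
This suffices. We use the second bound of Lemma \ref{transfer} if $X\le x^{1-\eta}$, and the first otherwise. Each block then contributes
\[
\ll\frac x{\sqrt R}\Big(\frac{(X/x)^{1/4}}{(\log x)^{j-1}}+x^{-\eta/5}\Big),
\]
and there are $O((\log x)^{j-1})$ blocks for each dyadic size of $X$.

Let $j=2$, with lengths $N\in[Y,x^{1/2+\eta}]$ and $N'$. If $X\le x^{1-\eta}$, then \eqref{mvt} gives $\cI^2\la X(N+D)(N'+D)\ll Xx^{1-\eta}$. Otherwise $N'\ge Y$ too, and Lemma \ref{logfree} applies to both factors with $W=\Omega$. By Lemma \ref{sieve} and the identity $e_\tau*e_{1-\tau}=e_1$, their densities are $\delta_\tau$ and $\delta_{1-\tau}$, or $\delta_0$ and $\delta_1$. So \eqref{Ibound} follows from \eqref{dens} and the Cauchy--Schwarz inequality.

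Let $j=3$, so that $N_3\le N_2\le N_1\le Y$. We claim that each level set has
\begin{equation}\label{PiI}
\Pi\la X(V_3/N_3)^2+x^{1-\ep/2}.
\end{equation}
If the first term of \eqref{cgl} is the larger one for $N=N_2$, the same is true for $N=N_1$. Then $\lambda_1\lambda_2\la N_1N_2$, which gives \eqref{PiI}. Otherwise the second term is the larger one for both $N_2$ and $N_3$, so
\[
\Lambda_i\la x^{3/14}N_i+x^{4/7}\qquad(i=2,3).
\]
If $N_2\le x^{5/14}$, this gives $\Lambda_2\Lambda_3\la x^{8/7}$. If $N_2>x^{5/14}$, then by \eqref{L3},
\[
\Lambda_2\Lambda_3\la x^{3/14}N_2(x^2N_2^{-4}+x^{3/7})\ll x^{8/7}.
\]
As $\lambda_1\la Y$, \eqref{PiI} follows from \eqref{Pi}.

If $X\le x^{1-\eta}$, then \eqref{PiI} implies \eqref{Ibound} at once. If $X>x^{1-\eta}$, then
\[
N_2\ge(X/Y)^{1/2}\ge x^{2/7}\qquad\text{and}\qquad N_3\ge X/Y^2\ge x^{1/7}.
\]
Applying \eqref{mvt} to $A_3^3$ gives $(V_3/N_3)^2\la J^{-1/3}$. So the level sets with $J>x^{1/20}$ have $\Pi\la x^{1-\eta}$. Let $W$ be the union of the remaining level sets. Then $x^\eta|W|\sqrt D\le x^{2/7}$, and Lemma \ref{logfree} gives
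\begin{align*}
\sum_{W}|A_1A_2A_3|&\le\max|A_3|\Big(\sum_W|A_1|^2\sum_W|A_2|^2\Big)^{1/2}\\
&\ll\delta_\tau\delta_{1-\tau}\delta_0X=\frac{\varrho X}{(\log x)^2}.
\end{align*}
This proves \eqref{Ibound}, and hence \eqref{goal} in case (I).

\subsection{The case $R\ge x^{2/5}$}
Put $D=Rx^{2\eta}$ and $D_0=x^{1/2+2\eta}\ge D$. By the second bound of Lemma \ref{transfer}, it suffices to show that every block has
\[
\cI^2/X\ll Dx^{19/30+O(\eta)}.
\]
For a block of $g*f_M$ we have $P\le x^{3/5}$ and $N\le\sqrt x$. So \eqref{mvt} gives $\cI^2/X\la(P+D)(N+D)\ll Dx^{3/5}$.

Split $a_1*a_2*a_3$ into blocks with three factors. We must show that each level set has
\begin{equation}\label{PiII}
\Pi\ll Dx^{19/30+O(\eta)}.
\end{equation}
Applying \eqref{mvt} to $A_2A_3$ gives $\Pi\la\lambda_1(x/N_1+D)$. Recall that $N_1\le x^{1/2+\eta}$. If $N_1\ge x^{11/30}$, then \eqref{PiII} follows from $\lambda_1\la N_1+D$. If $N_1\ge J\sqrt D$, it follows from \eqref{hux}, which then gives $\lambda_1\la N_1$.

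We may thus assume that $N_1<\min\{x^{11/30},J\sqrt D\}$. By \eqref{mv2} and \eqref{hux},
\begin{equation}\label{last}
\lambda_i\la\min\{D,\ (DN_iJ^2)^{1/3}\}\qquad(i=1,2,3).
\end{equation}
In particular $\Pi\la DJx^{1/3}$, which proves \eqref{PiII} if $J\le D_0^{3/5}$.

Suppose finally that $J>D_0^{3/5}$. By \eqref{Pi} and \eqref{last}, it is enough to show that $\Lambda_2\Lambda_3\ll x^{19/15+O(\eta)}$. If $N_2\le x^{5/14}$, we apply Proposition \ref{LV} to $A_2$ and $A_3$, with $D_0$ in place of $D$. This gives
\[
\Lambda_2\Lambda_3\la D_0^2(N_2N_3)^{2/5}\le D_0^2x^{4/15}=x^{19/15+4\eta}.
\]
If $x^{5/14}<N_2<x^{11/30}$, then \eqref{last} gives $\lambda_2^4\la D^2N_2J^2$, that is, $\Lambda_2\la DN_2^{1/2}$. By \eqref{L3},
\[
\Lambda_2\Lambda_3\ll x^{5/2+O(\eta)}N_2^{-7/2}\le x^{5/4+O(\eta)}.
\]
This proves \eqref{PiII} and completes the proof of Theorem \ref{main}. \qed

\begin{remark}
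The result of \cite{CGL} enters only in \eqref{PiI}. One can use instead the bound $\lambda\la N+(JDN^{1/2})^{1/2}$, which follows from \eqref{mv2} and \eqref{hux}. The last term of \eqref{PiI} then becomes $YDx^{1/6}$, and case (I) holds with $5/12$ in place of $3/7$. Since $5/12>2/5$, the range $M\le x^{11/30-\ep}$ in Theorem \ref{main} does not depend on \cite{CGL}.
\end{remark}

\end{document}
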